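\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{f}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ba}{\operatorname{Ba}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Split}{\operatorname{Split}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[G\^ateaux differentiability spaces]{G\^ateaux differentiability spaces: products and subspaces}
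\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space is a G\^ateaux differentiability space (GDS) if its continuous convex functions are G\^ateaux differentiable on dense sets. We answer, in ZFC, the two basic permanence questions about this class, which Larman and Phelps introduced in 1979. We show that:
\begin{itemize}
\item The product of two GDS need not be a GDS.
\item A closed subspace of a GDS need not be a GDS.
\item $C(K)$ is a GDS for every first countable compact space $K$ which is circularly or linearly ordered. This includes the double arrow space.
\end{itemize}
The method has an analogue in split circles and Helly spaces, where a monotone function is determined by countably many values once its jumps have been located.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mazur proved in 1933 that a continuous convex function on a separable Banach space is G\^ateaux differentiable on a dense $G_\delta$ set. Spaces with this property are now called \emph{weak Asplund}. Larman and Phelps \cite{LP} introduced the wider class of \emph{G\^ateaux differentiability spaces} (GDS), where only a dense set is required. Geometrically, $Z$ is a GDS if and only if every weak$^*$ compact convex subset of $Z^*$ is the weak$^*$ closed convex hull of its weak$^*$ exposed points; see \cite[Section 6]{Ph}.

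Little is known about the stability of this class. It is closed under quotients, but two questions have accompanied it from the start (see \cite{LP,Ph,Fa,CF}):
\begin{itemize}
\item[(P)] Is the product of two GDS a GDS?
\item[(S)] Is a closed subspace of a GDS a GDS?
\end{itemize}
Fabian showed that $Z\times\R$ is a GDS whenever $Z$ is; see \cite[Section 6]{Ph}. Cheng and Fabian \cite{CF} replaced $\R$ by any separable space. Moors and Somasundaram \cite{MS} constructed a GDS which is not weak Asplund. Following Kalenda \cite{Ka}, they split the points of an interval along a carefully chosen subset.

For the ordered case we follow Megrelishvili's recent account of circularly ordered spaces \cite{Me}. It studies the space $\Split(\T;A)$, obtained by doubling the points of $A\subseteq\T$ \cite[Section 6]{Me}. It also proves that generalized Helly spaces are first countable, by exhibiting a \textbf{countable determining set} for each monotone map \cite[Section 4]{Me}. Such a set must contain the discontinuities of the map and the singular points of the order.

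A similar kind of determining set appears below for subgradients of a convex function on $C(K)$. On a split circle these are functions of bounded variation. The difficulty is that their jumps move whenever the base point is perturbed. So the determining set and the point of differentiability have to be built together. We do this for an arbitrary compact $K$. We then apply the result to a space which is split along countable ordinals, rather than along points of the circle.

\begin{itemize}
\item Sections \ref{s:systems} and \ref{s:slices} develop the method. Theorem \ref{t:slices} shows that subgradients on $C(K)$ can be controlled by \emph{Baire} functions, although only continuous perturbations are available.
\item Section \ref{s:circ} treats ordered spaces. By Theorem \ref{t:circ}, $C(K)$ is a GDS for every first countable compact circularly ordered $K$. Thus the double arrow space already yields a GDS which is not weak Asplund.
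\item Section \ref{s:towers} constructs a compact space $\Kc$ and a Banach space $X$ with an unconditional basis, which embeds into $C(\Kc)$. The space $X$ has an equivalent norm which is nowhere G\^ateaux differentiable (Theorem \ref{t:norm}).
\item Section \ref{s:main} answers (P) and (S) negatively. The space $X$ is the direct sum of two spaces all of whose closed subspaces are GDS (Theorem \ref{t:product}), and $C(\Kc)$ is a GDS (Theorem \ref{t:subspace}).
\end{itemize}

Several ingredients are borrowed. Norms defined by adequate families go back to Talagrand \cite{Ta}, and Argyros and Mercourakis \cite{AM} used them for counterexamples in differentiability. Complementary stationary sets were used to destroy productivity by Fleissner and Kunen \cite{FK}. Proving differentiability through minimal set-valued maps is Stegall's approach; see \cite{Fa,MS}. The one deep result that we quote is Moore's coloring theorem (Fact \ref{f:Moore}). Quoted results are labeled as Facts. To the best of our knowledge, the results numbered \ref{t:slices}, \ref{t:circ}, \ref{t:norm}, \ref{t:product} and \ref{t:subspace} are new.

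\section{Convex functions and measures: basic properties}\label{s:basic}

Banach spaces are real and compact spaces are Hausdorff. Dual spaces carry the weak$^*$ topology.

\begin{defin} \cite{LP}
A Banach space $Z$ is a \emph{GDS} if every continuous convex function on an open convex subset of $Z$ is G\^ateaux differentiable on a dense subset of its domain.
\end{defin}

This property is an isomorphic invariant. Near any point of its domain, a continuous convex function agrees with a Lipschitz convex function defined on all of $Z$. So it is enough to consider $1$-Lipschitz convex functions $\varphi\colon Z\to\R$. We write
\[
\partial\varphi(x):=\{\nu\in Z^*:\ \varphi(z)\ge\varphi(x)+\la z-x,\nu\ra\ \text{ for all } z\in Z\},
\qquad \partial\varphi(U):=\bigcup_{x\in U}\partial\varphi(x).
\]

\begin{f}\label{f:convex} \cite[Sections 1--3]{Ph}
Let $\varphi\colon Z\to\R$ be convex and $1$-Lipschitz.
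\begin{enumerate}
\item Each $\partial\varphi(x)$ is a nonempty compact convex subset of the dual unit ball. The graph of $\partial\varphi$ is closed. If $O\supseteq\partial\varphi(x)$ is open, then $\partial\varphi(V)\subseteq O$ for some neighborhood $V$ of $x$.
\item $\la x'-x,\nu'-\nu\ra\ge0$ whenever $\nu\in\partial\varphi(x)$ and $\nu'\in\partial\varphi(x')$.
\item $\lim_{t\downarrow0}t^{-1}(\varphi(x+ty)-\varphi(x))=\max\{\la y,\nu\ra:\nu\in\partial\varphi(x)\}$. In particular, $\varphi$ is G\^ateaux differentiable at $x$ if and only if $\partial\varphi(x)$ is a singleton.
\item \emph{(Br{\o}ndsted--Rockafellar)} Let $x\in Z$, $\nu\in Z^*$ and $\eps,\eta>0$. Assume that $\varphi(z)\ge\varphi(x)+\la z-x,\nu\ra-\eps$ for all $z$. Then there are $x'\in Z$ and $\nu'\in\partial\varphi(x')$ with $\|x'-x\|\le\eps/\eta$ and $\|\nu'-\nu\|\le\eta$.
\end{enumerate}
\end{f}

\subsection*{Measures and Baire functions}

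Let $K$ be compact. We identify $C(K)^*$ with the space $M(K)$ of signed Radon measures, and put $\la g,\nu\ra:=\int g\,d\nu$. The Baire $\sigma$-algebra is generated by the zero sets of continuous functions. Denote by $\Ba(K)$ the space of bounded Baire measurable functions. Each of them is a Borel function of countably many continuous functions.

For every Baire set $S$ we have
\begin{equation}\label{e:var}
|\nu|(S)=\sup\{\la g,\nu\ra:\ g\in\Ba(K),\ |g|\le 1_S\}.
\end{equation}
If $S$ is clopen, continuous functions $g$ suffice. For every open $O\subseteq K$ the function $\nu\mapsto|\nu|(O)$ is lower semicontinuous.

\begin{f}\label{f:Choquet} \cite[Sections 1 and 4]{Ph2}
Let $F$ be a compact convex subset of a locally convex space.
\begin{enumerate}
\item \emph{(Milman)} If $\mu$ is an extreme point of $F$ and $O$ is an open set containing $\mu$, then $\mu$ is not in the closed convex hull of $F\setminus O$.
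\item \emph{(Choquet--Bishop--de Leeuw)} Every point of $F$ is the barycenter of a probability measure on $F$ which vanishes on all Baire subsets of $F$ containing no extreme point.
\end{enumerate}
\end{f}

\begin{lem}\label{l:extreme}
Let $F\subseteq M(K)$ be compact and convex, and let $b\in\Ba(K)$. If $\la b,\nu_0\ra>r$ for some $\nu_0\in F$, then $\la b,\mu\ra>r$ for some extreme point $\mu$ of $F$.
\end{lem}
\begin{proof}
Let $m$ represent $\nu_0$ as in Fact \ref{f:Choquet}.2. Consider the functions $g\in\Ba(K)$ such that $\nu\mapsto\la g,\nu\ra$ is Baire measurable on $F$ and $\la g,\nu_0\ra=\int\la g,\nu\ra\,dm(\nu)$. This class contains $C(K)$ and is closed under pointwise limits of uniformly bounded sequences. Hence it contains $b$. So $\{\nu\in F:\la b,\nu\ra>r\}$ is a Baire set of positive $m$-measure, and it contains an extreme point.
\end{proof}

\section{Fragmenting systems and countable determining sets}\label{s:systems}

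\begin{defin}\label{d:system}
A \emph{fragmenting system} on a compact space $K$ consists of a nonempty set $P$, a transitive relation $\prec$ on $P$, and nonempty subsets $\Phi(p)$, $p\in P$, of the unit ball of $M(K)$, such that:
\begin{itemize}
\item[(F1)] $q\prec p$ implies $\Phi(q)\subseteq\Phi(p)$;
\item[(F2)] for every $p\in P$, every $\eps>0$ and every nonempty uniformly bounded family $\Gc\subseteq C(K)$, there are $q\prec p$ and $g\in\Gc$ with
\[
\la g',\nu'\ra\le\la g,\nu\ra+\eps\qquad\text{for all } g'\in\Gc \text{ and } \nu,\nu'\in\Phi(q).
\]
\end{itemize}
The system is \emph{Baire fragmenting} if (F2) holds with $\Ba(K)$ in place of $C(K)$.
\end{defin}

To treat both cases at once, we call continuous functions and clopen sets \emph{admissible}. For a Baire fragmenting system, all bounded Baire functions and all Baire sets are admissible.

\begin{lem}\label{l:sets}
Let $\Sc$ be a nonempty family of admissible sets, $p\in P$ and $\eps>0$. There are $q\prec p$ and $S\in\Sc$ such that
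\[
|\nu'|(S')\le|\nu|(S)+\eps\qquad\text{for all } S'\in\Sc \text{ and } \nu,\nu'\in\Phi(q).
\]
If $\Sc$ is closed under finite unions, then also $|\nu|(S'\setminus S)\le\eps$ for all $S'\in\Sc$ and $\nu\in\Phi(q)$.
\end{lem}
\begin{proof}
Apply (F2) to the admissible functions $g$ such that $|g|\le1_S$ for some $S\in\Sc$, and use \eqref{e:var}. For the last assertion take $\nu'=\nu$ and replace $S'$ by $S'\cup S$.
\end{proof}

\subsection*{Generic sequences}

We use elementary submodels for bookkeeping; see \cite{Dow}. A \emph{model} is a countable elementary submodel $N$ of $H(\theta)$, where $\theta$ is a sufficiently large regular cardinal. We always assume that $N$ contains $K$, the system, and the other fixed objects under discussion. Recall that finite subsets of $N$ belong to $N$, and that countable members of $N$ are subsets of $N$. The set $N\cap\omega_1$ is a countable ordinal, and $N$ can be chosen so that this ordinal lies in a prescribed stationary subset of $\omega_1$.

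\begin{defin}
A set $D\subseteq P$ is \emph{dense below} $p$ if for every $q\prec p$ there is $q'\in D$ with $q'\prec q$. A sequence $p_0\succ p_1\succ\cdots$ in $P\cap N$ is \emph{$N$-generic} if, for every $n$ and every $D\in N$ which is dense below $p_n$, there is $m>n$ with $p_m\in D$. For such a sequence put $\Phi_\infty:=\bigcap_n\Phi(p_n)$.
\end{defin}

\begin{lem}\label{l:exist}
Let $p_0\in P\cap N$. Let $D_j\subseteq P\cap N$, $j<\omega$, be sets (not necessarily in $N$) such that for all $j$ and all $p\in P\cap N$ there is $q\in D_j$ with $q\prec p$. Then some $N$-generic sequence starts at $p_0$ and meets every $D_j$.
\end{lem}
\begin{proof}
By (F2) and elementarity, every $p\in P\cap N$ has some $q\prec p$ in $N$. There are countably many tasks: one for each $j$, and one for each pair $(n,D)$ with $D\in N$. Assign them to distinct steps $m$, so that $(n,D)$ is assigned to some $m>n$. If $D$ is dense below $p_n$, then at that step elementarity provides $p_{m+1}\in D\cap N$ with $p_{m+1}\prec p_m$. The task $j$ is carried out by the hypothesis.
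\end{proof}

The next lemma says that $N$ plays the role of a countable determining set.

\begin{lem}\label{l:generic}
Let $(p_n)$ be $N$-generic.
\begin{enumerate}
\item If $\mu,\mu'\in\Phi_\infty$, then $\la g,\mu\ra=\la g,\mu'\ra$ for every admissible $g\in N$.
\item Let $\Sc\in N$ be a nonempty family of admissible sets, closed under finite unions, and let $\eps>0$. There are $m$ and $S\in\Sc\cap N$ such that $|\nu|(S'\setminus S)\le\eps$ for all $S'\in\Sc$ and $\nu\in\Phi(p_m)$.
\end{enumerate}
\end{lem}
\begin{proof}
(2) We may assume that $\eps$ is rational. The set of those $q$ for which a suitable $S\in\Sc$ exists belongs to $N$. It is dense below $p_0$ by Lemma \ref{l:sets}, so it contains some $p_m$. Since $p_m\in N$, the set $S$ can be found in $N$.

(1) Argue in the same way, using (F2) with $\Gc=\{g\}$.
\end{proof}

\subsection*{Subspaces of $C(K)$}

\begin{prop}\label{p:open}
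Let $L\subseteq K$ be closed, let $Y$ be a closed subspace of $C(L)$, and let $\varphi\colon Y\to\R$ be convex and $1$-Lipschitz. Let $P$ be the set of nonempty open subsets of $Y$, with inclusion as $\prec$. There is a fragmenting system $(P,\prec,\Phi)$ on $K$ such that:
\begin{enumerate}
\item all measures in the sets $\Phi(U)$ are concentrated on $L$;
\item if $(U_n)$ is an $N$-generic sequence and $\Phi_\infty$ has at most one element, then $\varphi$ is G\^ateaux differentiable at some point of $U_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B$ be the unit ball of $M(L)\subseteq M(K)$. The set $\{(y,\nu)\in Y\times B:\nu|_Y\in\partial\varphi(y)\}$ is closed. By the Hahn--Banach theorem it projects onto $Y$. Since $B$ is compact, Zorn's lemma gives a minimal closed subset $\Psi$ of it which projects onto $Y$. Denote its sections by $\Psi(y)$, and put $\Phi(U):=\bigcup_{y\in U}\Psi(y)$. Then (F1) and (1) hold.

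For (F2), let $s:=\sup\{\la g,\nu\ra:g\in\Gc,\ \nu\in\Phi(U)\}$. Choose $g\in\Gc$ such that $O:=\{\nu:\la g,\nu\ra>s-\eps\}$ meets $\Phi(U)$. Then $\Psi\setminus(U\times O)$ is a proper closed subset of $\Psi$. Its projection is closed, and by minimality it is not $Y$. The complement $V$ of this projection is a nonempty open subset of $U$ with $\Phi(V)\subseteq O$. So $V$ and $g$ are as required.

(2) For each $n$ and each rational $\eps>0$, genericity gives $m$ with $\overline{U_m}\subseteq U_n$ and $\diam U_m<\eps$. Hence $\bigcap_nU_n$ contains a point $y$. Since $\Psi(y)\subseteq\Phi_\infty$, we have $\Psi(y)=\{\mu\}$ for some $\mu$. For $h\in Y$ and $t>0$ choose $\nu_t\in\Psi(y+th)$. Then
\[
\la h,\mu\ra\le t^{-1}\big(\varphi(y+th)-\varphi(y)\big)\le\la h,\nu_t\ra .
\]
As $\Psi$ is closed and $B$ is compact, $\nu_t\to\mu$ when $t\downarrow0$. Thus $\mu|_Y$ is the G\^ateaux derivative of $\varphi$ at $y$.
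\end{proof}

\section{Baire slices of subdifferentials}\label{s:slices}

On the whole of $C(K)$ one can do better than Proposition \ref{p:open}. In this section $K$ is any compact space, and $\varphi\colon C(K)\to\R$ is convex and $1$-Lipschitz.

\begin{defin}\label{d:slice}
A \emph{slice} is a triple $p=(U_p,b_p,r_p)$, where $U_p\subseteq C(K)$ is open, $b_p\in\Ba(K)$, $r_p\in\R$, and the set
\[
\Phi(p):=\{\nu\in\partial\varphi(U_p):\ \la b_p,\nu\ra>r_p\}
\]
is nonempty. Write $q\prec p$ if $U_q\subseteq U_p$ and $\inf\{\la b_p,\nu\ra:\nu\in\Phi(q)\}>r_p$.
\end{defin}

For example, $(U,0,-1)$ is a slice for every nonempty open $U$.

\begin{lem}\label{l:Bairefrag}
The slices form a Baire fragmenting system.
\end{lem}
\begin{proof}
Condition (F1) is clear, and transitivity follows from it. Let $p=(U,b,r)$ and $\eps>0$, and let $\Gc\subseteq\Ba(K)$ be nonempty and bounded by $M$. Put $W:=\partial\varphi(U)$ and $m:=\sup_{\nu\in W}\la b,\nu\ra$, so that $m>r$. For $\eta>0$ define
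\[
s(\eta):=\sup\{\la g,\nu\ra:\ g\in\Gc,\ \nu\in W,\ \la b,\nu\ra>m-\eta\},\qquad s:=\inf_{\eta>0}s(\eta).
\]
The function $s(\eta)$ is nondecreasing and $|s|\le M$. Choose $\eta\in(0,m-r)$ with $s(\eta)<s+\eps/2$, and then $\lambda>0$ with $\lambda(2M+\eps)<\eta$. There are $g\in\Gc$ and $\nu_0\in W$ with $\la b,\nu_0\ra>m-\lambda\eps/4$ and $\la g,\nu_0\ra>s-\eps/4$. Put
\[
q:=\big(U,\ b+\lambda g,\ m+\lambda(s-\eps/2)\big).
\]
Then $\nu_0\in\Phi(q)$, so $q$ is a slice.

Let $\nu\in\Phi(q)$. Since $\la b,\nu\ra\le m$, we have $\la g,\nu\ra>s-\eps/2$. Also,
\[
\la b,\nu\ra>m+\lambda\big(s-\eps/2-\la g,\nu\ra\big)>m-\eta>r .
\]
Therefore $q\prec p$. Moreover, for all $g'\in\Gc$ and $\nu,\nu'\in\Phi(q)$ we get $\la g',\nu'\ra\le s(\eta)<s+\eps/2<\la g,\nu\ra+\eps$.
\end{proof}

Next we make \emph{all} subgradients on an open set close to each other, without losing the constraint imposed by a Baire function. This is possible because Fact \ref{f:convex}.4 moves a subgradient only slightly in \emph{norm}.

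\begin{lem}[Localization]\label{l:local}
For every slice $p$ there is $\mu\in\Phi(p)$ with the following property. For every open $O\subseteq M(K)$ containing $\mu$ and every $\eps>0$ there is $q\prec p$ such that
\[
\partial\varphi(U_q)\subseteq O,\qquad \overline{U_q}\subseteq U_p,\qquad \diam U_q<\eps .
\]
\end{lem}
\begin{proof}
Let $p=(U,b,r)$. By Lemma \ref{l:extreme} there are $x\in U$ and an extreme point $\mu$ of $F:=\partial\varphi(x)$ with $\la b,\mu\ra>r$. Choose $r'>r$ and $\eta\in(0,1/4)$ with $\la b,\mu\ra-\eta\|b\|_\infty>r'$. Let $O$ and $\eps$ be given.

\smallskip\noindent
\textbf{Claim.} There are $x'\in U$ and $\mu'\in\partial\varphi(x')$ with $\|\mu'-\mu\|\le\eta$ and $\partial\varphi(x')\subseteq O$.
\smallskip

The Claim gives $\la b,\mu'\ra>r'$. So, by Fact \ref{f:convex}.1, we can take $q=(V,b,r')$ for a small open ball $V$ around $x'$.

We prove the Claim. If $F\subseteq O$, take $x'=x$ and $\mu'=\mu$. Otherwise let $F'$ be the closed convex hull of $F\setminus O$. By Fact \ref{f:Choquet}.1, $\mu\notin F'$. Choose $\lambda\in(0,1)$ with $\lambda/(1-\lambda)<\eta^2$. Since $\mu$ is extreme, it does not belong to the compact convex set $(1-\lambda)F+\lambda F'$. By separation there is $y\in C(K)$ with
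\[
(1-\lambda)\max_{\nu\in F}\la y,\nu-\mu\ra+\lambda\max_{\nu\in F'}\la y,\nu-\mu\ra<0 .
\]
The first maximum is nonnegative, so the second is negative. After rescaling $y$ we obtain
\begin{equation}\label{e:gap}
\max_{\nu\in F'}\la y,\nu-\mu\ra=-1,\qquad \max_{\nu\in F}\la y,\nu-\mu\ra<\eta^2 .
\end{equation}
Thus the open set $O':=O\cup\{\nu:\la y,\nu-\mu\ra<-1/2\}$ contains $F$. Use Fact \ref{f:convex}.1, Fact \ref{f:convex}.3 and \eqref{e:gap} to choose $t>0$ so small that
\begin{itemize}
\item $z\in U$ and $\partial\varphi(z)\subseteq O'$ whenever $\|z-x\|\le t(\|y\|+1)$;
\item $\varphi(x+ty)-\varphi(x)-t\la y,\mu\ra\le t\eta^2$.
\end{itemize}
Put $x_t:=x+ty$. For every $z\in C(K)$,
\[
\varphi(z)\ge\varphi(x)+\la z-x,\mu\ra\ge\varphi(x_t)+\la z-x_t,\mu\ra-t\eta^2 .
\]
Fact \ref{f:convex}.4 gives $x'$ and $\mu'\in\partial\varphi(x')$ with $\|x'-x_t\|\le t\eta$ and $\|\mu'-\mu\|\le\eta$. Then $x'\in U$ and $\partial\varphi(x')\subseteq O'$. Finally, let $\nu\in\partial\varphi(x')$. By Fact \ref{f:convex}.2,
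\[
0\le\la x'-x,\nu-\mu\ra\le t\la y,\nu-\mu\ra+2t\eta .
\]
So $\la y,\nu-\mu\ra>-1/2$. Since $\nu\in O'$, we conclude that $\nu\in O$.
\end{proof}

\begin{thm}\label{t:slices}
Let $(p_n)$ be an $N$-generic sequence of slices. Then there is $x\in U_{p_0}$ with $\partial\varphi(x)\subseteq\Phi_\infty$. In particular, if $\Phi_\infty$ has at most one element, then $\varphi$ is G\^ateaux differentiable at $x$.
\end{thm}
\begin{proof}
Write $p_n=(U_n,b_n,r_n)$. Let $n<\omega$ and $h\in C(K)\cap N$, and let $\eps>0$ be rational. By Lemma \ref{l:local} and genericity, there is $m>n$ such that $\overline{U_m}\subseteq U_n$, $\diam U_m<\eps$, and $\la h,\cdot\ra$ oscillates by at most $\eps$ on $\partial\varphi(U_m)$. Hence $\bigcap_nU_n$ contains a point $x$. Fix $\mu\in\partial\varphi(x)$ and choose any $\nu_j\in\Phi(p_j)$. Both $\mu$ and $\nu_j$ lie in $\partial\varphi(U_m)$ for $j\ge m$. Therefore
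\begin{equation}\label{e:conv}
\la h,\nu_j\ra\to\la h,\mu\ra\qquad\text{for every } h\in C(K)\cap N .
\end{equation}

We extend \eqref{e:conv} to every $b\in\Ba(K)\cap N$. Let $\pi\colon K\to K_0$ be the diagonal map of the countable family $C(K)\cap N$ onto its image. By the Stone--Weierstrass theorem, \eqref{e:conv} says that the image measures $\pi\nu_j$ converge to $\pi\mu$ in $M(K_0)$. By elementarity, $b$ is a Borel function of countably many members of $C(K)\cap N$. So it factors through $\pi$ as a Borel function.

Let $\Sc$ be the family of zero sets $S\subseteq K$ such that $b|_S$ is continuous. It belongs to $N$ and is closed under finite unions. Lusin's theorem, applied on the metrizable space $K_0$, gives $\sup_{S\in\Sc}|\nu|(S)=\|\nu\|$ for every $\nu\in M(K)$. Let $\eps>0$. By Lemma \ref{l:generic}.2 there is $S\in\Sc\cap N$ such that $|\nu_j|(K\setminus S)\le\eps$ for all large $j$.

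The set $S$ is the zero set of a function in $N$. So $S=\pi^{-1}(S_0)$ for a closed $S_0\subseteq K_0$. We have $|\pi\nu_j|(K_0\setminus S_0)\le\eps$ for large $j$. By lower semicontinuity, $|\pi\mu|(K_0\setminus S_0)\le\eps$.

By the Tietze theorem and elementarity, there is $h\in C(K)\cap N$ with $h|_S=b|_S$ and $\|h\|_\infty\le\|b\|_\infty$. The function $b-h$ factors through $\pi$ and vanishes on $S$. Hence $|\la b-h,\mu\ra|$ and, for large $j$, $|\la b-h,\nu_j\ra|$ are at most $2\eps\|b\|_\infty$. As $\eps$ is arbitrary, \eqref{e:conv} yields $\la b,\nu_j\ra\to\la b,\mu\ra$.

Apply this to $b=b_n$. Since $p_{n+1}\prec p_n$, we get
\[
\la b_n,\mu\ra\ge\inf\{\la b_n,\nu\ra:\nu\in\Phi(p_{n+1})\}>r_n .
\]
Thus $\mu\in\Phi(p_n)$ for every $n$.
\end{proof}

\section{Circularly ordered spaces and split circles}\label{s:circ}

We use the terminology of \cite[Sections 2 and 3]{Me}. A circularly ordered space with at least three points has a base consisting of the open \emph{arcs} $(u,v)$, $u\ne v$. The complement of $\{u,v\}$ is the disjoint union of $(u,v)$ and $(v,u)$. Compact linearly ordered spaces are circularly ordered. For a finite set $D$ with at least three points, a \emph{$D$-arc} is an open arc between two consecutive points of $D$.

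In this section $K$ is an infinite, first countable, compact circularly ordered space. Its points are $G_\delta$ sets, so finite sets and open arcs are Baire sets.

The next lemma locates the large jumps of all measures in $\Phi(q)$ simultaneously.

\begin{lem}\label{l:arcs}
Let $\varphi$ be a $1$-Lipschitz convex function on $C(K)$. For every slice $p$ and every $\eps>0$ there are $q\prec p$ and a finite set $D\subseteq K$, $|D|\ge3$, such that $|\nu|(I)\le4\eps$ for every $D$-arc $I$ and every $\nu\in\Phi(q)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{l:sets} to the family of finite sets. This gives a finite set $D_0$. Then apply it again to the family $\{K\setminus D_0\}$. We obtain $p'\prec p$ such that
\begin{equation}\label{e:atoms}
|\nu|(D\setminus D_0)\le\eps,\qquad |\nu'|(K\setminus D_0)\le|\nu|(K\setminus D_0)+\eps
\end{equation}
for all finite $D\subseteq K$ and all $\nu,\nu'\in\Phi(p')$. Let $\mu\in\Phi(p')$ be given by Lemma \ref{l:local}.

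By regularity, every $t\in K$ lies in an open arc $J_t$ with $|\mu|(J_t\setminus\{t\})<\eps$. Choose finitely many of these arcs covering $K$. Let $D$ consist of $D_0$, the corresponding points $t$, and the endpoints of the chosen arcs. Each $D$-arc $I$ is contained in some $J_t\setminus\{t\}$. Hence $|\mu|(I)<\eps$.

For a $D$-arc $I$, the set $V_I:=K\setminus(D\cup I)$ is open. So the finitely many inequalities $|\nu|(V_I)>|\mu|(V_I)-\eps$ define an open neighborhood of $\mu$. By Lemma \ref{l:local}, they hold on $\Phi(q)$ for some $q\prec p'$. For $\nu\in\Phi(q)$, using \eqref{e:atoms} twice, we get
\begin{align*}
|\nu|(I)&\le|\nu|(K\setminus D_0)-|\nu|(V_I)\le|\mu|(K\setminus D_0)-|\mu|(V_I)+2\eps\\
&=|\mu|(I)+|\mu|(D\setminus D_0)+2\eps\le4\eps .\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{t:circ}
For every first countable compact circularly (or linearly) ordered space $K$, the space $C(K)$ is a GDS.
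\end{thm}
\begin{proof}
We may assume that $K$ is infinite. Let $\varphi$ be convex and $1$-Lipschitz on $C(K)$, and let $U\subseteq C(K)$ be nonempty and open. Take a model $N$ and an $N$-generic sequence of slices starting at $(U,0,-1)$. By Theorem \ref{t:slices}, it suffices to show that any $\mu,\mu'\in\Phi_\infty$ coincide.

Let $\eps>0$ be rational. By genericity, some $p_m$ and some finite $D\in N$ satisfy the conclusion of Lemma \ref{l:arcs}. By Lemma \ref{l:generic}.1, $\mu$ and $\mu'$ agree on the points of $D$ and on the $D$-arcs. Let $J$ be a singleton or an open arc. It is a disjoint union of points of $D$, of $D$-arcs, and of subsets of at most two further $D$-arcs. Hence $|\mu(J)-\mu'(J)|\le16\eps$.

So $\mu$ and $\mu'$ agree on all singletons and open arcs. The covering argument in the proof of Lemma \ref{l:arcs} shows that every continuous function is a uniform limit of linear combinations of indicators of such sets. Therefore $\mu=\mu'$.
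\end{proof}

\begin{cor}\label{c:split}
$C(\Split(\T;A))$ is a GDS for every $A\subseteq\T$. The same holds for the space of continuous functions on the double arrow space.
\end{cor}

The latter space is not weak Asplund, by a result of \v{C}oban and Kenderov; see \cite[Chapter 2]{Fa}. So no special choice of the split set is needed to distinguish GDS from weak Asplund spaces.

\section{The space of towers and a nowhere differentiable norm}\label{s:towers}

\begin{f}[Moore \cite{Mo}]\label{f:Moore}
There is a function $c$ from $\{(\xi,\delta):\xi<\delta<\omega_1\}$ to $\omega$ with the following property. For all uncountable $A,B\subseteq\omega_1$ and all $k<\omega$, there are $\xi\in A$ and $\delta\in B$ with $\xi<\delta$ and $c(\xi,\delta)=k$.
\end{f}

This is a theorem of ZFC. (Moore obtains it even with $\omega_1$ colors.) We fix such a function $c$.

\begin{defin}
Let $a\subseteq\omega_1$ and $\delta<\omega_1$. We say that $a$ \emph{omits the color $k$ at $\delta$} if $c(\xi,\delta)\ne k$ for all $\xi\in a\cap\delta$. The set $a$ is \emph{$\delta$-full} if it omits no color at $\delta$.
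\end{defin}

\begin{lem}\label{l:full}
An uncountable set $A\subseteq\omega_1$ is $\delta$-full for all but countably many $\delta$. If $N$ is a model containing $c$ and $A$, then $A$ is $\delta$-full for $\delta=N\cap\omega_1$.
\end{lem}
\begin{proof}
By Fact \ref{f:Moore}, $A$ omits a given color at only countably many ordinals. So the set of exceptional $\delta$ is countable. It belongs to $N$, and hence it is a subset of $N\cap\omega_1$.
\end{proof}

\subsection*{Towers}

Put
\[
\Gamma:=\{(\alpha,a):\ \alpha<\omega_1,\ a\subseteq\alpha,\ \text{and $a$ is not $\delta$-full for any }\delta<\alpha\}.
\]
Note that $a$ is allowed to be $\alpha$-full. For $\tau=(\alpha,a)\in\Gamma$ we write $\ell(\tau):=\alpha$ and $a(\tau):=a$. We call $\ell(\tau)$ the \emph{level} of $\tau$. Every countable ordinal $\alpha$ occurs as a level, because $(\alpha,\emptyset)\in\Gamma$.

\begin{defin}\label{d:tower}
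A set $T\subseteq\Gamma$ is a \emph{tower} if, for all distinct $\sigma,\tau\in T$, either $\ell(\sigma)\in a(\tau)$ or $\ell(\tau)\in a(\sigma)$. Let $\Kc\subseteq\{0,1\}^\Gamma$ be the set of towers.
\end{defin}

Being a tower is a condition on pairs. So $\Kc$ is compact, and subsets of towers are towers. Distinct members of a tower have distinct levels. We write $\ell(T)$ for the set of levels of $T$.

Each coordinate $\tau=(\alpha,a)$ splits a closed set: a tower $T$ with $\ell(T)\subseteq a$ is doubled into $T$ and $T\cup\{\tau\}$. The next lemma says that a full tower cannot be split any higher.

\begin{lem}\label{l:stop}
If $T\in\Kc$ and $\ell(T)$ is $\delta$-full, then $\ell(T)\subseteq[0,\delta]$. In particular, every tower is countable.
\end{lem}
\begin{proof}
Suppose that $\tau\in T$ and $\ell(\tau)>\delta$. Then $\ell(T)\cap\delta\subseteq a(\tau)$. So $a(\tau)$ is $\delta$-full, contrary to $\tau\in\Gamma$. The second assertion follows from the first and Lemma \ref{l:full}.
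\end{proof}

Let $X$ be the completion of the space of finitely supported functions $\Gamma\to\R$ under the norm
\[
\|x\|:=\sup_{T\in\Kc}\sum_{\tau\in T}|x(\tau)| .
\]
The unit vectors $e_\tau$, $\tau\in\Gamma$, form a $1$-unconditional basis of $X$. We regard the elements of $X$ as functions on $\Gamma$. For $E\subseteq\omega_1$ define
\[
X_E:=\overline{\operatorname{span}}\,\{e_\tau:\ell(\tau)\in E\},\qquad \Kc_E:=\{T\in\Kc:\ell(T)\subseteq E\}.
\]
Thus $\Kc_E$ is the compact space obtained by splitting only along $E$.

\begin{lem}\label{l:embed}
For every $E\subseteq\omega_1$ we have $X=X_E\oplus X_{\omega_1\setminus E}$, and $X_E$ is isomorphic to a closed subspace of $C(\Kc_E)$. In particular, $X$ is isomorphic to a closed subspace of $C(\Kc)$.
\end{lem}
\begin{proof}
The decomposition follows from unconditionality. For a finitely supported $x\in X_E$, the function $\hat x(T):=\sum_{\tau\in T}x(\tau)$ is continuous on $\Kc_E$. For any tower $T$, the sets $T\cap\{x>0\}$ and $T\cap\{x<0\}$ belong to $\Kc_E$. Hence $\frac12\|x\|\le\|\hat x\|_\infty\le\|x\|$.
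\end{proof}

\subsection*{The renorming}

We reward a tower for omitting colors. For each $\alpha<\omega_1$ fix an injection $i_\alpha\colon[0,\alpha]\to\{1,2,\dots\}$. For $n\ge1$, call a tower $T$ \emph{$(\alpha,n)$-thin} if, for every $\delta\le\alpha$, the set $\ell(T)$ omits at $\delta$ some color $k<4^n2^{i_\alpha(\delta)}$. The $(\alpha,n)$-thin towers form a closed subset of $\Kc$, which increases with $n$. Define
\[
w_\alpha(T):=
\begin{cases}
1+2^{-n} & \text{if $n$ is least such that $T$ is $(\alpha,n)$-thin},\\
1 & \text{if there is no such } n .
\end{cases}
\]
The following properties are immediate:
\begin{itemize}
\item[(W1)] $w_\alpha\colon\Kc\to[1,2]$ is upper semicontinuous;
\item[(W2)] $T'\subseteq T$ implies $w_\alpha(T')\ge w_\alpha(T)$;
\item[(W3)] $w_\alpha(T)$ depends only on $\ell(T)\cap\alpha$;
\item[(W4)] if $w_\alpha(T)>1$, then $\ell(T)$ is not $\delta$-full for any $\delta\le\alpha$.
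\end{itemize}
For $x\in X$ put
\[
s_x(T):=\sum_{\tau\in T}w_{\ell(\tau)}(T)\,|x(\tau)|,\qquad \tn{x}:=\sup_{T\in\Kc}s_x(T).
\]
This is a norm, and $\|x\|\le\tn{x}\le2\|x\|$.

\begin{thm}\label{t:norm}
The norm $\tn{\cdot}$ is not G\^ateaux differentiable at any point of $X$. Hence $X$ is not a GDS.
\end{thm}
\begin{proof}
Fix $x\in X$.

\emph{Step 1: The supremum is attained.} For finitely supported $y$, the function $s_y$ is upper semicontinuous on $\Kc$ by (W1). Since $|s_x-s_y|\le2\|x-y\|$, so is $s_x$. Choose $T\in\Kc$ with $s_x(T)=\tn{x}$. By (W2), we may assume that $x(\tau)\ne0$ for every $\tau\in T$.

\smallskip
\emph{Step 2: $w_{\ell(\tau)}(T)>1$ for every $\tau\in T$.} Suppose that $\tau\in T$ has level $\alpha$ and $w_\alpha(T)=1$. Choose $n\ge1$ with
\begin{equation}\label{e:gain}
4^{-n}s_x(T)<2^{-n}|x(\tau)| .
\end{equation}
Independently for each $\delta\le\alpha$, pick a color $k_\delta<4^n2^{i_\alpha(\delta)}$ uniformly at random. Let
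\[
R:=\{\sigma\in T:\ c(\ell(\sigma),\delta)=k_\delta\ \text{ for some $\delta$ with } \ell(\sigma)<\delta\le\alpha\}.
\]
A given $\sigma\in T$ belongs to $R$ with probability at most $\sum_{\delta\le\alpha}4^{-n}2^{-i_\alpha(\delta)}\le4^{-n}$. So the colors can be chosen in such a way that
\[
\sum_{\sigma\in R}w_{\ell(\sigma)}(T)\,|x(\sigma)|\le4^{-n}s_x(T).
\]
The tower $T':=T\setminus R$ contains $\tau$, because all members of $R$ have level less than $\alpha$. It is $(\alpha,n)$-thin, so $w_\alpha(T')\ge w_\alpha(T)+2^{-n}$. By (W2) and \eqref{e:gain},
\[
s_x(T')\ge s_x(T)-4^{-n}s_x(T)+2^{-n}|x(\tau)|>s_x(T).
\]
This contradicts the choice of $T$.

\smallskip
\emph{Step 3: The tower $T$ is split by a new coordinate.} By Lemma \ref{l:stop}, $T$ is countable. Let $\beta<\omega_1$ be the least ordinal with $\ell(T)\subseteq\beta$. If $\delta<\beta$, then $\delta\le\ell(\tau)$ for some $\tau\in T$. By Step 2 and (W4), $\ell(T)$ is not $\delta$-full. Therefore $\rho:=(\beta,\ell(T))$ belongs to $\Gamma$, and $T\cup\{\rho\}$ is a tower. By (W3), adding $\rho$ does not change the weights of the members of $T$. Hence, for every $t\in\R$,
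\[
\tn{x+te_\rho}\ge s_{x+te_\rho}(T\cup\{\rho\})\ge\tn{x}+|x(\rho)+t| .
\]
Taking $t=0$ gives $x(\rho)=0$. So $\tn{x+te_\rho}\ge\tn{x}+|t|$ for all $t$. Thus the norm has no derivative at $x$ in the direction $e_\rho$.
\end{proof}

\section{Products and subspaces}\label{s:main}

For $\tau\in\Gamma$ and finite $F\subseteq\Gamma$, define the clopen sets
\[
[\tau]:=\{T\in\Kc:\tau\in T\},\qquad [F]:=\bigcup_{\tau\in F}[\tau].
\]

\subsection*{Generic measures on the space of towers}

In this subsection $(P,\prec,\Phi)$ is a fragmenting system on $\Kc$. We fix a model $N$ containing this system, $c$ and $\Gamma$, and we put $\delta:=N\cap\omega_1$.

\begin{lem}[Reflection]\label{l:reflect}
Let $p\in P\cap N$ and $k<\omega$, and let $\eps>0$ be rational. There are $q\in P\cap N$ with $q\prec p$ and a finite set $F\subseteq\Gamma\cap N$ such that:
\begin{enumerate}
\item $c(\ell(\sigma),\delta)=k$ for every $\sigma\in F$;
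\item $|\nu|([\tau]\setminus[F])\le2\eps$ whenever $\nu\in\Phi(q)$ and $\ell(\tau)\ge\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
We recursively choose $p=q_0\succ q_1\succ\cdots$ in $N$, and finite sets $\emptyset=F_0\subseteq F_1\subseteq\cdots\subseteq\Gamma\cap N$ satisfying (1), such that
\begin{equation}\label{e:mass}
|\nu|([F_j])\ge j\eps\qquad\text{for all }\nu\in\Phi(q_j).
\end{equation}
Suppose that $q_j$ and $F_j$ are given. Let $A$ be the set of those $\xi<\omega_1$ for which there are $\sigma\in\Gamma$ of level $\xi$ and $q'\prec q_j$ such that $|\nu|([\sigma]\setminus[F_j])\ge\eps$ for all $\nu\in\Phi(q')$. Then $A\in N$.

If $A$ is uncountable, Lemma \ref{l:full} gives $\xi\in A\cap\delta$ with $c(\xi,\delta)=k$. Since $\xi\in N$, the witnesses $\sigma$ and $q'$ can be found in $N$. Put $q_{j+1}:=q'$ and $F_{j+1}:=F_j\cup\{\sigma\}$. Then (1) and \eqref{e:mass} are preserved.

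All measures involved have norm at most $1$. So, by \eqref{e:mass}, we reach a stage $j$ at which $A$ is countable. Put $F:=F_j$ and choose $\alpha\in N\cap\omega_1$ with $A\subseteq\alpha$. Apply Lemma \ref{l:sets}, inside $N$, to the family $\{[\tau]\setminus[F]:\ell(\tau)\ge\alpha\}$. We get $q\prec q_j$ in $N$ and $\sigma\in\Gamma$ with $\ell(\sigma)\ge\alpha$ such that
\[
|\nu'|([\tau]\setminus[F])\le|\nu|([\sigma]\setminus[F])+\eps\qquad\text{whenever }\nu,\nu'\in\Phi(q)\text{ and }\ell(\tau)\ge\alpha .
\]
Since $\ell(\sigma)\notin A$, some $\nu\in\Phi(q)$ satisfies $|\nu|([\sigma]\setminus[F])<\eps$. As $\alpha<\delta$, this proves (2).
\end{proof}

\begin{prop}\label{p:unique}
Assume that one of the following conditions holds:
\begin{itemize}
\item[(a)] there is $E\subseteq\omega_1$ with $\delta\notin E$ such that all measures in the sets $\Phi(p)$ are concentrated on $\Kc_E$;
\item[(b)] the system is Baire fragmenting.
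\end{itemize}
Then every $p_0\in P\cap N$ starts an $N$-generic sequence for which $\Phi_\infty$ has at most one element.
\end{prop}
\begin{proof}
By Lemmas \ref{l:exist} and \ref{l:reflect}, there is an $N$-generic sequence starting at $p_0$ which contains, for each $k$ and each rational $\eps>0$, an element $q$ as in Lemma \ref{l:reflect}. Let $\mu\in\Phi_\infty$. We show that
\begin{equation}\label{e:null}
|\mu|([\tau])=0\qquad\text{for every }\tau\in\Gamma\setminus N .
\end{equation}
Consider the Baire set
\[
G:=\bigcap_{k<\omega}\ \bigcup\{[\sigma]:\ \sigma\in\Gamma\cap N,\ c(\ell(\sigma),\delta)=k\}.
\]
By the choice of the sequence,
\begin{equation}\label{e:G}
|\mu|([\tau]\setminus G)=0\qquad\text{whenever }\ell(\tau)\ge\delta .
\end{equation}
If $T\in G$, then $\ell(T)$ is $\delta$-full. So, by Lemma \ref{l:stop},
\begin{equation}\label{e:bounded}
G\subseteq\Kc_{[0,\delta]} .
\end{equation}
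Now fix $\tau\in\Gamma\setminus N$ and $\eps>0$.

\smallskip
\emph{Case 1: $\ell(\tau)>\delta$.} By \eqref{e:bounded}, $[\tau]\cap G=\emptyset$. So $|\mu|([\tau])=0$ by \eqref{e:G}.

\smallskip
\emph{Case 2: $\ell(\tau)<\delta$.} Then $\xi:=\ell(\tau)$ belongs to $N$. Apply Lemma \ref{l:generic}.2 to the family of sets $[F]$, where $F$ is a finite set of elements of level $\xi$. We get such a set $F\in N$ with $|\mu|([\tau]\setminus[F])\le\eps$. Since $F\subseteq N$, we have $\tau\notin F$. A tower has at most one element of level $\xi$, so $[\tau]\cap[F]=\emptyset$. Hence $|\mu|([\tau])\le\eps$.

\smallskip
\emph{Case 3: $\ell(\tau)=\delta$.} Under (a), we have $[\tau]\cap\Kc_E=\emptyset$, so $|\mu|([\tau])=0$.

Under (b), let $\Sc$ be the family of Baire subsets of $\Kc$ which are contained in $\Kc_{[0,\alpha]}$ for some $\alpha<\omega_1$. It belongs to $N$ and is closed under finite unions. By \eqref{e:bounded}, $G\in\Sc$. Lemma \ref{l:generic}.2 gives $S\in\Sc\cap N$ with $|\mu|(G\setminus S)\le\eps$. By elementarity, $S\subseteq\Kc_{[0,\alpha]}$ for some $\alpha<\delta$. Hence $[\tau]\cap S=\emptyset$, and \eqref{e:G} yields
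\[
|\mu|([\tau])=|\mu|([\tau]\cap G)\le|\mu|(G\setminus S)\le\eps .
\]

As $\eps$ is arbitrary, \eqref{e:null} is proved. For a finite set $H\subseteq\Gamma$, let $f_H$ be the indicator of $\{T\in\Kc:H\subseteq T\}$. By the Stone--Weierstrass theorem, these functions span a dense subspace of $C(\Kc)$. Let $\mu,\mu'\in\Phi_\infty$. If $H\subseteq N$, then $\la f_H,\mu\ra=\la f_H,\mu'\ra$ by Lemma \ref{l:generic}.1. Otherwise both sides vanish by \eqref{e:null}. Therefore $\mu=\mu'$.
\end{proof}

\subsection*{The two counterexamples}

\begin{thm}[Products]\label{t:product} \
\begin{enumerate}
\item Let $E\subseteq\omega_1$ have stationary complement. Then every closed subspace of $C(\Kc_E)$ is a GDS.
\item Let $E$ and $\omega_1\setminus E$ both be stationary. Then $X_E$, $X_{\omega_1\setminus E}$ and all their closed subspaces are GDS, but $X_E\times X_{\omega_1\setminus E}$ is not a GDS.
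\end{enumerate}
In particular, the product of two GDS need not be a GDS.
\end{thm}
\begin{proof}
(1) Let $Y$ be a closed subspace of $C(\Kc_E)$, let $\varphi\colon Y\to\R$ be convex and $1$-Lipschitz, and let $U_0\subseteq Y$ be nonempty and open. Consider the system of Proposition \ref{p:open} with $K=\Kc$ and $L=\Kc_E$. Choose a model $N$ containing all these objects, $c$ and $\Gamma$, such that $N\cap\omega_1\notin E$. Proposition \ref{p:unique}(a) gives an $N$-generic sequence starting at $U_0$ for which $\Phi_\infty$ has at most one element. By Proposition \ref{p:open}, $\varphi$ is G\^ateaux differentiable at some point of $U_0$.

(2) Combine (1), Lemma \ref{l:embed} and Theorem \ref{t:norm}.

For the last assertion, recall that $\omega_1$ is the union of two disjoint stationary sets.
\end{proof}

\begin{cor}
Being a GDS is not a three-space property: a Banach space $Z$ may fail to be a GDS although a complemented subspace $Y$ and the quotient $Z/Y$ are GDS.
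\end{cor}

\begin{thm}[Subspaces]\label{t:subspace}
The space $C(\Kc)$ is a GDS, and it has a closed subspace which is not a GDS.
\end{thm}
\begin{proof}
Let $\varphi\colon C(\Kc)\to\R$ be convex and $1$-Lipschitz, and let $U\subseteq C(\Kc)$ be nonempty and open. By Lemma \ref{l:Bairefrag}, the slices form a Baire fragmenting system. Choose any model $N$ containing these objects, $c$ and $\Gamma$. Proposition \ref{p:unique}(b) gives an $N$-generic sequence starting at $(U,0,-1)$ for which $\Phi_\infty$ has at most one element. By Theorem \ref{t:slices}, $\varphi$ is G\^ateaux differentiable at some point of $U$. So $C(\Kc)$ is a GDS.

By Lemma \ref{l:embed}, $C(\Kc)$ contains an isomorphic copy of $X$. By Theorem \ref{t:norm}, this copy is not a GDS.
\end{proof}

\begin{remarks} \
\begin{enumerate}
\item The two theorems dispose of the critical level $\delta$ in different ways. In Theorem \ref{t:product} there is no splitting at that level. In Theorem \ref{t:subspace} the splitting is present, but a Baire function keeps the subgradient away from it. This needs the perturbation $y$ of Lemma \ref{l:local}, which may lie outside a given subspace.
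\item We recall an announcement of a positive answer to (S) in a preprint of S.~Shang, which we were unable to consult. Theorem \ref{t:subspace} is incompatible with such a statement.
\item Our arguments produce dense sets of points of differentiability, and we do not claim that these sets are residual. So they do not settle the analogues of (P) and (S) for weak Asplund spaces.
\end{enumerate}
\end{remarks}

\end{document}
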